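\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[The norm of the backward shift on $H^p$]{The norm of the backward shift on $H^p$: conformal extremals and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We show that for $2/5\leq p<\infty$, $p\neq2$, the norm of the backward shift on $H^p$ is given by the unique solution of a moment problem and is attained at a conformal map onto a Jordan domain. No extremal function is univalent if $p\leq1/4$, and none is rational unless $p$ is $1$, $2$, or $4$. We also find the exact asymptotics of the norm as $p\to0$ and as $p\to\infty$.
\end{abstract}

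\subjclass{Primary 30H10. Secondary 31A05, 35R35, 47B38.}

\maketitle

\section{Introduction}
Let $\|B\|_p$ be the norm of the backward shift
\[Bf(z) \coloneqq \frac{f(z)-f(0)}{z}\]
on the Hardy space $H^p$ of the unit disc $\mathbb{D}$. Brevig and Seip \cite{BS} proved that $\|B\|_1=2/\sqrt3$ and that all extremal functions are generated by the rational conformal map $(\sqrt3+z)^2/(\sqrt3-z)^2$. Our aim is to find out what becomes of this result for other exponents.

Given $0<p<\infty$, $p\neq2$, and $K>1$, we put
\[\rho(w)\coloneqq|w-1|^{p-2}-K|w|^{p-2}.\]
The set $D$ on which $\rho>0$ is a disc. We also put $m_p\coloneqq1$ for $p\geq1$ and $m_p\coloneqq(2-p)^{p-2}/p$ for $p<1$.

\begin{theorem}\label{thm:main}
	\textup{(a)} Let $2/5\leq p<\infty$, $p\neq2$. There is exactly one pair consisting of a number $K>m_p$ and a Jordan domain $\Omega\supset D$ such that
	\begin{equation}\label{eq:moments}
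		\int_\Omega w^n\rho(w)\,dA(w)=0\quad(n\geq0),\qquad \frac{p^2}{2\pi}\int_\Omega\rho(w)\log\frac1{|w-1|}\,dA(w)=K.
	\end{equation}
	The domain $\Omega$ contains $1$, and its boundary is analytic except possibly at the origin. Let $\varphi$ map $\mathbb{D}$ conformally onto $\Omega$ with $\varphi(0)=1$. Then
	\[\|Bf\|_p\leq K^{1/p}\|f\|_p\]
	for $f$ in $H^p$, with equality precisely when $f=C\,\varphi\circ I$ for a constant $C$ and an inner function $I$ vanishing at the origin.

	\textup{(b)} If $0<p\leq1/4$, then every extremal function takes some value infinitely often.
\end{theorem}

Here $dA$ is area measure, and $f$ is called extremal if $\|Bf\|_p=\|B\|_p\|f\|_p\neq0$. The facts about inner and outer functions that we use can be found in \cite{Garnett}.

At both ends of the scale we can evaluate the norm asymptotically. Let $\sigma=0.7507\ldots$ be the positive solution of $e^\sigma=1+\sigma+1/e$, and set
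\[\kappa\coloneqq\frac{e^\sigma}{1+\sigma}=1.2101\ldots.\]

\begin{theorem}\label{thm:asymp}
	If $0<p\leq1/10$, then
	\begin{equation}\label{eq:small}
		\big|\|B\|_p-\kappa^{1/p}\big|\leq(3/4)^{1/p}.
	\end{equation}
	As $p\to\infty$,
	\begin{equation}\label{eq:large}
		\|B\|_p^p\sim\frac{2^p}{\sqrt{8e}\,\pi^{1/4}\,p^{3/4}}.
	\end{equation}
\end{theorem}

Our last result says that no rational solution of the problem remains to be found.

\begin{theorem}\label{thm:rational}
	Let $0<p<\infty$. There is a rational extremal function in $H^p$ if and only if $p$ is $1$, $2$, or $4$.
\end{theorem}

Let us compare these statements with earlier work. Apart from $\|B\|_1$ and the trivial $\|B\|_2=1$, two values are known. Ferguson \cite{Ferguson} found that $\|B\|_\infty=2$, and Bampouras and Llinares \cite{BL} found that $\|B\|_4^4=(1+\sqrt5)/2$, with a M\"obius map as extremal. The latter result illustrates Theorem~\ref{thm:main}. If $p=4$, then the disc concentric with $D$ and of twice its area satisfies the first condition in \eqref{eq:moments}, and the second condition reduces to $K^2=K+1$.

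The closest work is that of Andersson, Bampouras, and Llinares \cite{ABL}, on which we build. For all finite $p\neq2$, they describe the extremal functions in terms of the universal covering map of a domain defined by a least superharmonic majorant. They prove that this map is univalent when $p\geq3$ (see \cite[Corollary~1.5]{ABL}). What is new in Theorem~\ref{thm:main} is univalence down to $p=2/5$, its failure for $p\leq1/4$, the regularity of the boundary, and the fact that the equations \eqref{eq:moments} determine the norm.

For $p>1$, the number $\|B\|_p$ is at most the norm of $f\mapsto f-\widehat f(0)$ on $L^p(\mathbb{T})$, which was computed by Franchetti \cite{Franchetti} (see also \cite{SS}). The $p$th power of that norm is asymptotic to $2^p/\sqrt{8ep}$, while \cite[Theorem~1.6]{ABL} implies a lower bound for $\|B\|_p^p$ of order $2^pp^{-3/2}$. Formula \eqref{eq:large} closes this gap. For $p<1$, we know of no earlier explicit upper bound better than the trivial $2^{1/p}$.

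The exact value of $\|B\|_p$ is asked for in \cite[Open Problem~5.4]{KS} and in \cite{BS}. Our answer is implicit, and we do not obtain a closed formula for any new $p$. We also leave open whether there is a single exponent between $1/4$ and $2/5$ at which univalence is lost.

\section{Proof of Theorem~\ref{thm:main}}
Fix $p\neq2$ and $K>1$, write $w=x+iy$, and set
\[G(w)\coloneqq|w-1|^p-K|w|^p,\]
so that $\Delta G=p^2\rho$. We take two results from \cite{ABL}.
\begin{itemize}
	\item[(A)] The function $G$ has a continuous least superharmonic majorant $U$ in $\mathbb{C}$. If $u\coloneqq U-G$, then $\Omega\coloneqq\{u>0\}$ is a bounded connected open set which contains $D$, and $U$ is harmonic in $\Omega$ \cite[Lemma~4.1, Remark~4.2, Lemma~4.4]{ABL}.
	\item[(B)] Let $K=\|B\|_p^p$, which exceeds $1$. Then $U$ is harmonic near $1$, and the component $\widetilde\Omega$ of $\mathbb{C}\setminus\operatorname{supp}\Delta U$ containing $1$ is bounded. Let $\varphi\colon\mathbb{D}\to\widetilde\Omega$ be the universal covering map with $\varphi(0)=1$ and $\varphi'(0)>0$. The extremal functions are the functions $C\,\varphi\circ I$, where $C\neq0$ and $I$ is inner with $I(0)=0$ \cite[Theorem~1.4]{ABL}.
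\end{itemize}
From now on, $\Omega$ denotes the set in (A). In the situation of (B), the radial limits of $\varphi$ lie in $\partial\widetilde\Omega$, where $U=G$. Hence $U(1)=\|B\varphi\|_p^p-K\|\varphi\|_p^p=0$. Since $G$ is not harmonic in any open set, we get
\begin{equation}\label{eq:atone}
	U(1)=0,\qquad u(1)=K,\qquad 1\in\Omega\subset\widetilde\Omega\subset\overline\Omega.
\end{equation}
If in addition $p\leq1$, then $G\leq1=G(0)$. Thus $U$ has its maximum $1$ at the origin, and the maximum principle gives
\begin{equation}\label{eq:origin}
	0\notin\widetilde\Omega\qquad(p\leq1).
\end{equation}

We return to a general $K>1$ and recall some regularity theory for the obstacle problem (see \cite{Caffarelli98}). Away from $0$ and $1$ the obstacle $G$ is smooth, so $u$ is of class $C^1$ there and
\begin{equation}\label{eq:pde}
	\Delta u=-p^2\rho\,\mathbf{1}_\Omega.
\end{equation}
Since $U$ is continuous, $\Delta U$ has no atoms, and \eqref{eq:pde} holds in the whole plane. If $p>1$, then $\rho$ is locally in $L^q$ for some $q>2$, so $u$ and $U$ are $C^1$ everywhere. As $u$ is positive and superharmonic in $D$, and $\nabla u=0$ at any zero of $u$ on $\partial D$, Hopf's lemma shows that $\overline D\subset\Omega$.

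It follows that $-\rho$ is positive and real analytic near each $w_0$ in $\partial\Omega\setminus\{0,1\}$. By theorems of Caffarelli \cite{Caffarelli77,Caffarelli98} (see also \cite{Blank}) and of Kinderlehrer and Nirenberg \cite{KN}, there are then two possibilities.
\begin{itemize}
	\item The point $w_0$ is \emph{regular}: near $w_0$, the set $\partial\Omega$ is an analytic arc with $\Omega$ on exactly one side.
	\item The point $w_0$ is \emph{singular}: along a sequence $t\to0^+$, the functions $t^{-2}u(w_0+tw)$ converge to a nonnegative quadratic form $Q$ with $\Delta Q=p^2|\rho(w_0)|$.
\end{itemize}
In particular, $w_0$ is regular if $u$ vanishes on a small sector with vertex $w_0$.

We need three lemmas. The first is a variant of the angular monotonicity in \cite[Section~4]{ABL}, and the proof is a standard reflection argument.

\begin{lemma}\label{lem:reflect}
	If $|w'|\leq|w|$ and $|w'-1|\geq|w-1|$, then $U(w')\geq U(w)$. Moreover, $u(w')\leq u(w)$ if $p<2$, and $u(w')\geq u(w)$ if $p>2$.
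\end{lemma}

\begin{proof}
	Assume that $w\neq w'$. Let $P$ be the open half-plane of points closer to $w$ than to $w'$, and let $\zeta\mapsto\zeta'$ be the reflection in $\partial P$. Since $1\in\overline P$ and $0\notin P$, we have $|\zeta'|\leq|\zeta|$ and $|\zeta'-1|\geq|\zeta-1|$ for all $\zeta$ in $P$.

	Let $v(\zeta)\coloneqq U(\zeta)-U(\zeta')$. If $\zeta\in P$ and $v(\zeta)>0$, then $U(\zeta)>G(\zeta')\geq G(\zeta)$, so $\zeta\in\Omega$. The open set $P\cap\{v>0\}$ is therefore bounded, and $v$ is subharmonic there and vanishes on its boundary. Hence this set is empty.

	Next let $p<2$ and $v(\zeta)\coloneqq u(\zeta')-u(\zeta)$. On $P\cap\{v>0\}$ we have $\zeta'\in\Omega$. Since $\Delta u\leq-p^2\rho$ everywhere, we get $\Delta v\geq p^2(\rho(\zeta)-\rho(\zeta'))\geq0$ on this set, which again must be empty. If $p>2$, we argue in the same way with $-v$.
\end{proof}

Taking $w'=\overline w$, we see that $U$, $u$, and $\Omega$ are symmetric about the real axis. The next lemma is the main step.

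\begin{lemma}\label{lem:jordan}
	If $K>m_p$ and $1\in\Omega$, then $\Omega$ is a Jordan domain, and every point of $\partial\Omega\setminus\{0\}$ is regular.
\end{lemma}

\begin{proof}
	We first prove that $\Omega\cap\mathbb{R}$ is an interval $(\alpha,\beta)$ and that every real $x_0\neq0$ in $\partial\Omega$ is regular. Once the former is known, $u$ vanishes on a real half-line starting at $x_0$. If $x_0$ is singular, then necessarily
	\begin{equation}\label{eq:cusp}
		Q(w)=\frac{p^2}2|\rho(x_0)|y^2.
	\end{equation}

	Suppose that $p>1$. The continuous function $U_y$ is harmonic in $\Omega$, vanishes on $\mathbb{R}$, and equals $G_y=p\rho y$ outside $\Omega$. By the maximum principle, $U_y\leq0$ in the upper half-plane. Hence $U_{xx}=-U_{yy}\geq0$ on $\Omega\cap\mathbb{R}$. On the real axis, $G$ is $C^1$ and $G_{xx}=p(p-1)\rho$. Thus $u$ would be convex on any component of $\Omega\cap\mathbb{R}$ disjoint from $D$. This is impossible, since $u$ is positive there and vanishes at the endpoints. As $D\cap\mathbb{R}$ is an interval, so is $\Omega\cap\mathbb{R}$. The inequality $U_y\leq0$ also gives
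	\[u(x_0+iy)\leq G(x_0)-G(x_0+iy)=\frac p2|\rho(x_0)|y^2+o(y^2),\]
	which rules out \eqref{eq:cusp}.

	Suppose that $p\leq1$. Consider the radial majorant $G^*(w)\coloneqq(1+|w|)^p-K|w|^p$ of $G$. With $t=|w|/(1+|w|)$, we compute
	\[\Delta G^*(w)=p|w|^{p-2}\big(t^{1-p}(1-(1-p)t)-Kp\big)\leq p^2|w|^{p-2}(m_p-K)<0\]
	for $w\neq0$, the maximum in $t$ being attained at $t=1/(2-p)$. Being continuous at the origin, $G^*$ is superharmonic in $\mathbb{C}$. Hence $u\leq G^*-G$, and $u$ vanishes on $(-\infty,0]$. For $x_0<0$ we get
	\[u(x_0+iy)\leq\frac12\big(\Delta G^*(x_0)+p^2|\rho(x_0)|\big)y^2+o(y^2),\]
	which rules out \eqref{eq:cusp}. By Lemma~\ref{lem:reflect}, the set $\Omega\cap\mathbb{R}$ equals $\{|w|:w\in\Omega\}$, which is an interval $(\alpha,\beta)$ because $\Omega$ is connected. Thus $\Omega$ lies in the annulus $\alpha<|w|<\beta$. If $x_0>0$, then $u$ therefore vanishes on a sector with vertex $x_0$, and $x_0$ is regular.

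	The rest of the proof applies to all $p$. If $w_0\in\partial\Omega$ is not real, then the circles through $w_0$ centred at $0$ and $1$ cross transversally. By Lemma~\ref{lem:reflect}, $u$ vanishes in one of the four angles which they form, so $w_0$ is regular. The same lemma shows that every point outside $\Omega$ can be joined to $\mathbb{R}\setminus(\alpha,\beta)$ by an arc, disjoint from $\Omega$, of a circle centred at the origin. Hence $\Omega$ is simply connected and $\partial\Omega$ is connected. By symmetry, $\Gamma\coloneqq\partial\Omega\cap\{y\geq0\}$ is connected as well.

	The function $|w|+|w-1|$ is injective on $\Gamma$. Otherwise there would be $w$ and $w'$ in $\Gamma$ with $|w'|<|w|$ and $|w'-1|>|w-1|$. Moving $w'$ (if $p<2$) or $w$ (if $p>2$) to a nearby point of $\Omega$, we would deduce from Lemma~\ref{lem:reflect} that the other point is in $\Omega$. Consequently, $\Gamma$ is a Jordan arc. Its endpoints are real, since its nonreal points are regular.

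	At a regular real point the inner normal is horizontal by symmetry, so such a point is $\alpha$ or $\beta$. If $0\in\partial\Omega$, then $p<2$ and Lemma~\ref{lem:reflect} gives $(0,1]\subset\Omega$, so that $\alpha=0$. Hence $\Gamma$ meets $\mathbb{R}$ only at its endpoints, and $\partial\Omega$ is a Jordan curve.
\end{proof}

\begin{lemma}\label{lem:annulus}
	We have $\|B\|_p^p>m_p$ for $2/5\leq p\leq1$, and $\|B\|_p>2$ for $0<p\leq1/4$.
\end{lemma}

\begin{proof}
	Let $p\leq1$, and let $f$ be a universal covering map of the annulus $1/R<|w|<R$ with $f(0)=1$. The distribution $\mu$ of its boundary values is the harmonic measure at $1$. It is invariant under $w\mapsto\overline w$ and $w\mapsto1/w$. If $\nu$ is its restriction to the inner circle, then $\nu$ has mass $1/2$ and
	\[\|f\|_p^p=\frac{R^p+R^{-p}}2,\qquad\|Bf\|_p^p=(1+R^p)\int|1-w|^p\,d\nu.\]
	Moreover, $1=\int w^{-k}\,d\mu=(R^{2k}+1)\int w^k\,d\nu$. We can write $(1-w)^p=1-\sum_{k\geq1}b_kw^k$ with $b_k\geq0$ and $\sum b_k=1$. Hence $\int|1-w|^p\,d\nu\geq1/2-1/(R^2+1)$, and
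	\begin{equation}\label{eq:annulus}
		\|B\|_p^p\geq\frac{R^2-1}{R^2+1}\cdot\frac{1+R^p}{R^p+R^{-p}}.
	\end{equation}
	If $p\leq1/4$ and $R=e^{1/p}$, the right-hand side exceeds $1.2>2^{1/4}$.

	Let $L(p)$ be the right-hand side of \eqref{eq:annulus} for $R=12$. It decreases on $[2/5,1]$, since $12^p>1+\sqrt2$ there. So does $m_p$, whose logarithmic derivative is $\log(2-p)+1-1/p\leq0$. It remains to note that
	\[L(0.44)>1.18>m_{0.4},\qquad L(0.6)>1.14>m_{0.44},\qquad L(1)>1.05>m_{0.6}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $p\geq2/5$ and $K=\|B\|_p^p$. Then $K>m_p$ by (B) and Lemma~\ref{lem:annulus}. By \eqref{eq:atone} and Lemma~\ref{lem:jordan}, $\Omega$ is a Jordan domain with the stated regularity, and $\widetilde\Omega=\Omega$. The covering map in (B) is therefore conformal, which settles the cases of equality. Since $u$ has compact support, \eqref{eq:pde} shows that $\rho\mathbf{1}_\Omega$ annihilates polynomials and that
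	\[u(z)=\frac{p^2}{2\pi}\int_\Omega\rho(w)\log\frac1{|z-w|}\,dA(w).\]
	As $u(1)=K$, we obtain \eqref{eq:moments}.

	For uniqueness, we adapt a classical comparison argument for quadrature domains (see Sakai \cite{Sakai}). Suppose that some $K>m_p$ and some Jordan domain $\Omega'\supset D$ satisfy \eqref{eq:moments}. Let $U$, $u$, and $\Omega$ be given by (A) for this $K$, and set
	\[v(z)\coloneqq\frac{p^2}{2\pi}\int_{\Omega'}\rho(w)\log\frac1{|z-w|}\,dA(w).\]
	By \eqref{eq:moments}, the continuous function $v$ satisfies $v(1)=K$ and vanishes near $\infty$. It therefore vanishes outside $\Omega'$. In $\Omega'$ we have $\Delta(u-v)=p^2\rho\mathbf{1}_{\Omega'\setminus\Omega}\leq0$, so $v\leq u$ everywhere. In particular $1\in\Omega$, and $\Omega$ is a Jordan domain by Lemma~\ref{lem:jordan}.

	In the exterior of $\Omega$, which is connected, $v$ is subharmonic and nonpositive, and it vanishes near $\infty$. Hence $v\equiv0$ there, which forces $\Omega'\subset\Omega$. Now $\rho$ has integral zero over $\Omega\setminus\Omega'$ and is negative almost everywhere on this set. Thus $\Omega'=\Omega$, $v=u$, and $U(1)=0$. If $f$ is bounded and analytic with $f(0)=1$, then
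	\[\|Bf\|_p^p-K\|f\|_p^p\leq\int_0^{2\pi}U(f(e^{i\theta}))\,\frac{d\theta}{2\pi}\leq U(1)=0,\]
	with equality when $f$ maps conformally onto $\Omega$. Multiples of such $f$ are dense in $H^p$, so $K=\|B\|_p^p$. This proves (a).

	Finally, let $p\leq1/4$ and $K=\|B\|_p^p$. Lemmas~\ref{lem:reflect} and~\ref{lem:annulus} give
	\[U(-1)\geq U(1)=0>2^p-K=G(-1).\]
	Thus $-1\in\Omega$, and $\mathbb{T}\subset\Omega$ by Lemma~\ref{lem:reflect}. In view of \eqref{eq:origin}, $\widetilde\Omega$ is not simply connected, so every fibre of $\varphi$ is infinite. By Frostman's theorem, a nonconstant inner function takes almost every value in $\mathbb{D}$. Now (b) follows from (B).
\end{proof}

\section{Proof of Theorem~\ref{thm:asymp}}
This section is independent of the previous one. As in \cite{BS}, each upper bound comes from the sub-mean value property of a single function. It suffices to prove these bounds when $f(0)=1$, in which case $\|f\|_p\geq1$.

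\begin{proof}[Proof of \eqref{eq:small}]
	Set $\eta\coloneqq e^{-1/(2p)}$ and $b\coloneqq1/(1+\sigma)$, so that $\kappa=be^\sigma=1+b/e$. By calculus,
	\[\Psi(t)\coloneqq\frac{\kappa e^t-bt}{\max(1,e^t)}\geq1,\]
	with equality at $t=-\sigma$ and $t=1$. Moreover, $\Psi'\geq\kappa e^{-1/2}-b>0.16$ on $(-1/2,0)$ and $-\Psi'\geq be^{-1/2}/2>0.16$ on $(0,1/2)$. Since $p\leq1/10$, it follows that
	\[\Psi(t)\geq1+0.08(1-2|t|)\geq2^{p(1-2|t|)},\qquad|t|\leq1/2.\]
	The function $\log(1+e^{-t/p})$ is convex and decreasing, so $(1+e^{-|t|/p})^p\leq(1+\eta)^p\Psi(t)$ for all real $t$. With $t=p\log|w|$, this yields
	\[|w-1|^p\leq(1+|w|)^p\leq(1+\eta)^p\big(\kappa|w|^p-bp\log|w|\big).\]
	If $f(0)=1$, then $\log|f|$ has nonnegative mean on $\mathbb{T}$. Hence $\|B\|_p\leq(1+\eta)\kappa^{1/p}$.

	Now let $f$ be a universal covering map of $e^{-\sigma/p}<|w|<e^{1/p}$ with $f(0)=1$. Then $\log|f|$ has mean zero, and almost everywhere on $\mathbb{T}$ we have
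	\[|f-1|^p\geq(1-\eta)^p\max(1,|f|^p)=(1-\eta)^p\big(\kappa|f|^p-bp\log|f|\big).\]
	Hence $\|B\|_p\geq(1-\eta)\kappa^{1/p}$. Since $\kappa e^{-1/2}<3/4$, we obtain \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:large}]
	All estimates below are uniform in the variables other than $p$. We write $\varepsilon$ for any nonnegative quantity that is $O(p^{-j})$ for every $j$. Let $n\coloneqq\lfloor p\rfloor$ and $\chi(\theta)\coloneqq\sin^{2n}(\theta/2)$, and let $W$ be the harmonic polynomial with $W(e^{i\theta})=\chi(\theta)$. Since $\gamma\coloneqq W(0)=4^{-n}\binom{2n}n\sim(\pi p)^{-1/2}$, we must show that
	\begin{equation}\label{eq:goal}
		\|B\|_p^p\sim2^{p-1}\sqrt{\frac\gamma{2ep}}.
	\end{equation}
	Let $J$ be the arc $|\theta-\pi|\leq p^{-0.4}$. We have $\chi=\varepsilon$ outside $J$, while
	\begin{equation}\label{eq:stable}
		\sin^p\frac{\theta+t}2\sim\sqrt{\chi(\theta)},\qquad\theta\in J,\quad t=O(p^{-0.7}).
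	\end{equation}
	Splitting the Poisson integral of $\chi$ according to $J$, we find that
	\begin{equation}\label{eq:poisson}
		W(z)=(1+o(1))\frac\gamma2(1-|z|)+\varepsilon,\qquad z\in\mathbb{D},\quad z-1=O(p^{-0.05}).
	\end{equation}

	We begin with the lower bound. Let $a\coloneqq e^{-1/p}$ and $A\coloneqq1/W(a)\sim2p/\gamma$. Let $F$ be the outer function with $|F(e^{i\theta})|^p=1+A\chi(\theta)$ and $F(0)>0$, and set $g(z)\coloneqq zF(z)$. By symmetry $g(a)$ is real, and $g(a)\geq a$. The function $\log(1+A\chi)$ is $O(\log p)$, and its derivative is $O(p^{5/2})$. Splitting the integral for its conjugate function at distance $p^{-3}$ from the singularity, we get $\arg F=O(p^{-1}\log^2p)$. The inequality $|g-g(a)|^2\geq4|g|g(a)\sin^2(\frac12\arg g)$ and \eqref{eq:stable} now give
	\[|g(e^{i\theta})-g(a)|^p\geq(1+o(1))\,2^p\sqrt{A/e}\,\chi(\theta),\qquad\theta\in J.\]
	Take $f(z)\coloneqq g((z+a)/(1+az))$. Integrating against the Poisson kernel at $a$, we obtain $\|f\|_p^p=1+AW(a)=2$ and $\|Bf\|_p^p\geq(1+o(1))2^p/\sqrt{eA}$. This is the lower bound in \eqref{eq:goal}.

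	For the upper bound, set $\delta\coloneqq p^{-0.9}$ and $c\coloneqq p^{-0.8}$. We write $w=re^{i\theta}$ and define
	\[z\coloneqq\frac{w+c}{1+c},\qquad V(w)\coloneqq W(z),\qquad\Sigma\coloneqq\{w:|\log r|\leq\delta,\ \theta\in J\}.\]
	We claim that
	\begin{align}
		|w-1|^p&\leq2^p\varepsilon(1+r^p),&&w\notin\Sigma,\label{eq:off}\\
		|w-1|^p&\leq(1+o(1))\,2^p\sqrt{r^pV(w)},&&w\in\Sigma,\label{eq:on}\\
		-V(w)&\leq(1+o(1))\frac\gamma{2ep}r^p+\varepsilon,&&w\in\mathbb{C}.\label{eq:below}
	\end{align}
	If $|\log r|>\delta$, then \eqref{eq:off} follows from $(1+r)/2\leq e^{-\delta/3}\max(1,r)$. If $|\log r|\leq\delta$, then $|w-1|^2=4r(\sin^2(\theta/2)+O(\delta^2))$. This gives the rest of \eqref{eq:off} and shows that $|w-1|^p\sim2^p\sqrt{r^p\chi(\theta)}$ on $\Sigma$. On $\Sigma$ we also have $1-|z|\sim2c$ and $\arg z=\theta+O(c)$. The Poisson kernel at $z$ thus has mass $1-o(1)$ within distance $p^{-0.7}$ of $\theta$. Hence $V(w)\geq(1+o(1))\chi(\theta)$ by \eqref{eq:stable}, and \eqref{eq:on} follows.

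	Since $W\geq0$ in $\overline{\mathbb{D}}$, we may assume in \eqref{eq:below} that $|z|>1$. Then $|z|\leq r$. Comparing Fourier coefficients, we see that
	\[-W(z)=W(1/\overline z)-2\mre X(z),\qquad X(z)\coloneqq\left(-\frac{(z-1)^2}{4z}\right)^n.\]
	If $r>e^\delta$, then $W(1/\overline z)\leq1\leq\varepsilon r^p$ and $|X(z)|\leq((1+r)/2)^p\leq\varepsilon r^p$, which suffices. If $r\leq e^\delta$, then $|z|>1$ forces $1-\cos\theta=O(\delta/c)$, so that $z-1=O(p^{-0.05})$. Hence $|X(z)|=\varepsilon$, and \eqref{eq:below} follows from \eqref{eq:poisson} because $1-1/|z|\leq\log r\leq r^p/(ep)$.

	Let $f$ be in $H^p$ with $f(0)=1$. Set $E\coloneqq\{\theta:f(e^{i\theta})\in\Sigma\}$, $N\coloneqq\|f\|_p^p\geq1$, and $M\coloneqq\int_E|f|^p\,d\theta/2\pi$. Since $V$ is the real part of a polynomial of degree at most $p$, the mean of $V\circ f$ is $V(1)=0$. Using \eqref{eq:below} outside $E$, we get
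	\[\int_EV\circ f\,\frac{d\theta}{2\pi}\leq(1+o(1))\frac\gamma{2ep}(N-M)+\varepsilon.\]
	By \eqref{eq:off}, \eqref{eq:on}, and the Cauchy--Schwarz inequality,
	\[\|Bf\|_p^p\leq(1+o(1))\,2^p\sqrt{\frac\gamma{2ep}M(N-M)}+2^p\varepsilon N.\]
	As $M(N-M)\leq N^2/4$, the upper bound in \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:rational}}
Rational extremal functions for $p=1$ and $p=4$ were mentioned in the introduction, and $f(z)=z$ is extremal for $p=2$. For the converse we use the Schwarz function, a standard tool in the theory of quadrature domains \cite{AS}.

\begin{proof}[Proof of the converse]
	Let $p\neq2$ and $K=\|B\|_p^p$. In the notation of (B), suppose that $f=\varphi\circ I$ is rational. Since $f$ has finite valence, Frostman's theorem shows that $I$ is a finite Blaschke product and that the covering map $\varphi$ is univalent. Moreover, $\varphi(\zeta)$ is the average of $f$ over the solutions of $I(z)=\zeta$, so $\varphi$ is rational. It has real coefficients by symmetry. Thus
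	\[S(w)\coloneqq\varphi\big(1/\varphi^{-1}(w)\big)\]
	is meromorphic in $\widetilde\Omega$, has at least one pole, and equals $\overline w$ on the boundary.

	Set $s\coloneqq p/2$. The function $h\coloneqq s^{-1}\partial U/\partial w$ is analytic in $\widetilde\Omega$. Since $\nabla u=0$ on $\partial\widetilde\Omega\setminus\{0\}$, it has there the boundary values $|w-1|^p/(w-1)-K|w|^p/w$. These satisfy $\mim(wh)=-|w-1|^{p-2}y$, so $h\not\equiv0$. Near a boundary arc we therefore have
	\begin{equation}\label{eq:schwarz}
		h=T_1-KT_0,\qquad T_1\coloneqq\frac{((w-1)(S-1))^s}{w-1},\qquad T_0\coloneqq\frac{(wS)^s}w.
	\end{equation}
	This identity persists under analytic continuation in $\widetilde\Omega$, as long as we avoid the finitely many points at which $w$ or $S$ is $0$, $1$, or $\infty$.

	Let $w_0$ be a pole of $S$ of order $k$. If $w_0$ were $0$ or $1$, then the two terms in \eqref{eq:schwarz} would have the different sizes $|w-w_0|^{-ks}$ and $|w-w_0|^{s-1-ks}$, and $h$ would be unbounded. Hence $w_0\neq0,1$. Near $w_0$ we can then write
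	\begin{equation}\label{eq:pole}
		h/T_0=R\,(1-1/S)^s-K,
	\end{equation}
	where $R$ is a unimodular constant times a branch of $(1-1/w)^{s-1}$. The right-hand side is analytic at $w_0$. The modulus of the left-hand side is comparable to $|w-w_0|^{ks+j}$ for an integer $j\geq0$. It follows that $ks$ is an integer and that $R(w_0)=K$. If $k\geq2$, then the right-hand side has a simple zero, since $R'(w_0)\neq0$, and so $ks=1$. Thus either $s$ is an integer and all poles of $S$ are simple, or $s=1/k$ and all poles have order $k$. It remains to exclude $s\geq3$ in the first case and $k\geq3$ in the second.

	Suppose that $s\geq3$ is an integer. Then $\widetilde\Omega=\Omega$ has analytic boundary by Theorem~\ref{thm:main}. Set $a\coloneqq1-1/s$, and let $\ell$ be the primitive of $1/w-1/(w-1)$ that vanishes at $w_0$. By \eqref{eq:pole}, we have $1-1/S=e^{a\ell}+O((w-w_0)^3)$. Consequently,
	\[S(w)-\frac12=-\frac1{a\ell(w)}+O(w-w_0)=\frac{w_0(w_0-1)}{a(w-w_0)}+\frac{w_0-1/2}a+O(w-w_0).\]
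	At every pole, the residue of $(S-1/2)^2$ is therefore $2/a$ times that of $(w-1/2)(S-1/2)$. By Green's formula and the symmetry of $\Omega$, the sums of these residues are $2M$ and $M$ respectively, where
	\[M\coloneqq\frac1\pi\int_\Omega\Big(x-\frac12\Big)\,dA.\]
	Since $a\neq1$, we get $M=0$. However, Lemma~\ref{lem:reflect} shows that $-\overline w\in\Omega$ whenever $w\in\Omega$ and $x>0$. This gives $M<0$, a contradiction.

	Suppose that $s=1/k$ with $k\geq3$, and let $d$ be the degree of $\varphi$. We count the distinct preimages of $0$, $1$, and $\infty$ under $\varphi$ in the Riemann sphere. There are $d/k$ poles. Near $w=1$, both $h$ and $T_0$ are bounded, and hence so is $T_1$. This forces $S(1)=1$, that is, $\varphi(\infty)=1$. Recall from \eqref{eq:origin} that $0\notin\widetilde\Omega$. At a point $w\neq1$ where $S$ is $0$ or $1$, one of $T_0$ and $T_1$ is analytic. By \eqref{eq:schwarz} so is the other, and the multiplicity is therefore divisible by $k$.

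	The function $\varphi$ has no zeros in $\mathbb{D}$. Its zeros on $\mathbb{T}$ have total multiplicity at most $2$ by univalence, because a zero of order $j$ accounts for an angle $j\pi$ of $\widetilde\Omega$ at the origin. This total multiplicity is divisible by $k$, so it is $0$. Hence $\varphi$ has at most $d/k$ distinct zeros. The value $1$ is taken at $0$, at $\infty$, and at no more than $d/k-1$ other points, all outside $\overline{\mathbb{D}}$. Altogether there are at most $3d/k+1\leq d+1$ preimages. By the Riemann--Hurwitz formula there are at least $3d-(2d-2)=d+2$, and this contradiction completes the proof.
\end{proof}

\end{document}
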